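\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{que}[theorem]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hb}{\overline{H}}
\newcommand{\lint}[1]{{\textstyle\int_{#1}^{l}}}
\newcommand{\rint}[1]{{\textstyle\int_{#1}^{r}}}

\begin{document}
\title[Homological integrals via a Casimir element]{Homological integrals of module-finite Hopf algebras via a Casimir element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an affine Hopf algebra which is a finite module over a central Hopf subalgebra $C$. A theorem of Huang-Qi-Wu-Zhu describes the homological integrals, the Nakayama automorphism and the Calabi-Yau property of $H$ in terms of the finite-dimensional quotient $H/C^{+}H$. We give a short, elementary proof of the whole theorem. An integral of $H/C^{+}H$ determines an element of $H\otimes_{C}H$, and contraction with this element is a twisted bimodule isomorphism $\Hom_{C}(H,C)\to H$, from which the theorem is deduced. No spectral sequence, dualizing complex or PI theory is needed. The Frobenius property, the Artin-Schelter Gorenstein property and the bijectivity of the antipode are obtained in the course of the proof.
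\end{abstract}

\maketitle

\section*{Introduction}

Many quantum groups at roots of unity are finite modules over a central Hopf subalgebra, and factoring out the augmentation ideal of that subalgebra gives the associated small quantum group. Enveloping algebras of finite-dimensional restricted Lie algebras behave in the same way. These examples share the following hypothesis, in which the base field $\Bbbk$ is arbitrary.

\medskip
\noindent(Fin)\quad
\begin{minipage}[t]{0.86\textwidth}
\textit{$H$ is an affine Hopf algebra, $C$ is a central Hopf subalgebra of $H$, and the $C$-module $H$ is finitely generated.}
\end{minipage}
\medskip

The finite-dimensional Hopf algebra $\Hb=H/C^{+}H$ is the \textit{identity fiber algebra}. Choose $t\in H$ whose image $\overline{t}$ is a nonzero left integral of $\Hb$. Define a character $\chi$ and an algebra endomorphism $\nu$ of $H$ by
\begin{equation}\label{eq-nu}
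\overline{t}\,\overline{h}=\chi(h)\overline{t},\qquad \nu(h)=\chi(h_{1})S^{2}(h_{2}).
\end{equation}
Thus $\chi$ is induced by the distinguished group-like element of $\Hb^{\circ}$. Since $\chi S^{2}=\chi$, we have $\nu=W_{l}(\chi)S^{2}$, where $W_{l}(\chi)\colon h\mapsto\chi(h_{1})h_{2}$ is the left winding automorphism.

Lu-Wu-Zhang \cite{LWZ} introduced the homological integral spaces $\lint{H}$ and $\rint{H}$ of an Artin-Schelter (AS for short) Gorenstein Hopf algebra. They showed that the integral is unchanged on factoring out a Hopf ideal generated by a central nonzero-divisor \cite[Lemma 2.6]{LWZ}. Recently Huang-Qi-Wu-Zhu obtained the following general theorem.

\begin{theorem}[{\cite[Theorem 0.4]{HQWZ}}]\label{thm-main}
Assume (Fin). Then $H$ is noetherian and AS-Gorenstein, $C\subseteq H$ is a Frobenius extension, and the following hold.
\begin{itemize}
\item[(a)] There are $H$-$H$-bimodule isomorphisms $\lint{H}\cong\lint{\Hb}$ and $\rint{H}\cong\rint{\Hb}$.
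\item[(b)] Unimodularity of $H$ is equivalent to unimodularity of $\Hb$.
\item[(c)] $\nu=W_{l}(\chi)S^{2}$ is a Nakayama automorphism both of the algebra $H$ and of the extension $C\subseteq H$.
\item[(d)] $C\subseteq H$ is symmetric exactly when $\Hb$ is unimodular and $S^{2}$ is inner on $H$. The algebra $H$ is Calabi-Yau exactly when these two conditions hold and $\operatorname{gl.dim}H<\infty$.
\item[(e)] Suppose that $\operatorname{char}\Bbbk=0$ and that $H$ is semiprime with the Chevalley property. Then $H$ is Calabi-Yau.
\end{itemize}
\end{theorem}

In \cite{HQWZ}, part (e) is stated for algebraically closed $\Bbbk$; we will not need this assumption.

The proof in \cite{HQWZ} draws on a considerable amount of theory. It starts from the Wu-Zhang theorem on noetherian PI Hopf algebras \cite{WZ} and Schneider's faithful flatness theorem \cite{Sch93}. Part (a) comes from a derived form of Stefan's spectral sequence \cite{St} and the Ulbrich-Miyashita action. Parts (c) and (d) use theorems of Brown-Zhang \cite{BZ} and Kreimer-Takeuchi \cite{KT}, together with the comparison of the two kinds of Nakayama automorphism in \cite[\S 2.5]{BGS}, which rests on the uniqueness of rigid dualizing complexes. Part (e) uses results of \cite{HQWZ2}, \cite{EW} and \cite{BC}. This suggests a question.

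\begin{que}
Can Theorem \ref{thm-main} be read off directly from the integral $\overline{t}$?
\end{que}

We show that it can, and our proof assumes none of the results in the preceding paragraph. The main step is Proposition \ref{prop-key}, which says that
$$\Theta\colon\Hom_{C}(H,C)\to H,\qquad f\mapsto t_{1}f(S(t_{2}))$$
is bijective and satisfies $\Theta(af\nu(b))=a\Theta(f)b$. The identity is a consequence of the antipode axiom. It shows that the image of $\Theta$ is an ideal, and this ideal contains $1$ because $S(\overline{t})\neq0$. Injectivity follows by comparing ranks. Adjunction then gives $\Ext_{H}^{i}(\Bbbk,H)\cong\Ext_{C}^{i}(\Bbbk,C)$, with $H$ acting on the right by $\varepsilon\nu=\chi$, and this is (a). Besides basic commutative and homological algebra, we use only the three classical facts in \S\ref{subsec-facts}. They concern finite-dimensional or commutative algebras.

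\begin{remark}
Several ideas below have earlier sources. The Casimir element $t_{1}\otimes S(t_{2})$ is a classical tool for Frobenius and separability properties of Hopf algebras and their extensions; see \cite{KT,FMS} and \cite[\S III.4]{BG}. For $C=\Bbbk$, the formula for $\nu$ is \cite[Proposition 3.6]{Sch95}, and the symmetry criterion is due to Oberst-Schneider \cite{OS}. Brown-Gordon-Stroppel noted in \cite[\S 2.5]{BGS} that the Kreimer-Takeuchi theorem does not immediately supply the Nakayama automorphism. Our point is that the finite-dimensional calculation can be carried out over $C$, where it proves the Frobenius property and gives $\nu$ at the same time. Lemma \ref{lem-env} is the argument of Brown-Zhang \cite{BZ}, which we include in full. The semisimplicity of $\Hb$ in (e) was first proved in \cite[Theorem 0.3 (b)]{HQWZ2}, a paper which also works with trace forms and the modules $V\otimes V^{*}$.
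\end{remark}

Definitions are collected in \S\ref{sec-prelim}, and Theorem \ref{thm-main} is proved in \S\ref{sec-main}. In \S\ref{sec-general}, which is independent of \S\ref{sec-main}, we shorten the proof of the extension of (a) to arbitrary central Hopf subalgebras given in \cite{HQWZ}.

\section{Preliminaries}\label{sec-prelim}

This section fixes the terminology and states the results that we quote.

\subsection{Notation and conventions}
Modules are left modules unless we say otherwise, and $\otimes=\otimes_{\Bbbk}$. We write $\Delta(h)=h_{1}\otimes h_{2}$, omitting the summation sign. For an algebra $A$, the product in $A^{e}=A\otimes A^{op}$ is $(a\otimes b)(a'\otimes b')=aa'\otimes b'b$. A bimodule $M$ is a left and a right $A^{e}$-module by $(a\otimes b)m=amb$ and $m(a\otimes b)=bma$. Twisting its right or left action by $\sigma$ gives $M^{\sigma}$ or ${}^{\sigma}M$, respectively. If $\sigma$ is an automorphism, then ${}^{\sigma}A\cong A^{\sigma^{-1}}$, and $A^{\sigma}\cong A$ precisely when $\sigma$ is inner.

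\subsection{Homological integrals and Nakayama automorphisms}
A noetherian Hopf algebra $H$ is \textit{AS-Gorenstein} of dimension $d$ if ${}_{H}H$ has injective dimension $d$, $\dim_{\Bbbk}\Ext_{H}^{i}(\Bbbk,H)$ is $1$ for $i=d$ and $0$ otherwise, and the same holds for right modules. One then puts
$$\lint{H}=\Ext_{H}^{d}(\Bbbk,H),\qquad \rint{H}=\Ext_{H^{op}}^{d}(\Bbbk,H).$$
The left action of $H$ on $\lint{H}$ is trivial, and the right action is induced by right multiplication on $H$. If the right action is trivial too, $H$ is \textit{unimodular}. A Hopf algebra has the \textit{Chevalley property} if tensor products of its finite-dimensional simple modules are semisimple.

An automorphism $\sigma$ of an algebra $A$ is a \textit{Nakayama automorphism of $A$} if, for some $d$, the bimodule $\Ext_{A^{e}}^{i}(A,A^{e})$ is isomorphic to $A^{\sigma}$ for $i=d$ and vanishes otherwise. The algebra is \textit{homologically smooth} if it has a finite resolution by finitely generated projective $A^{e}$-modules. It is \textit{Calabi-Yau} if it is homologically smooth and has an inner Nakayama automorphism.

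Let $C$ be a central subalgebra over which $A$ is finitely generated projective. Make $\Hom_{C}(A,C)$ a bimodule by $(afb)(x)=f(bxa)$. Then $C\subseteq A$ is a \textit{Frobenius extension with Nakayama automorphism $\sigma$} if $\Hom_{C}(A,C)\cong{}^{\sigma}A$, and it is \textit{symmetric} if $\Hom_{C}(A,C)\cong A$.

\subsection{Three classical facts}\label{subsec-facts}\leavevmode
\begin{itemize}
\item[(F1)] A finite-dimensional Hopf algebra has bijective antipode and a one-dimensional space of left integrals. It is semisimple if and only if $\varepsilon$ is nonzero on that space \cite[Theorems 2.1.3 and 2.2.1]{Mon}.
\item[(F2)] A commutative affine Hopf algebra $C$ of Krull dimension $d$ is a Gorenstein ring whose maximal ideals have height $d$; indeed, algebraic group schemes are equidimensional local complete intersections \cite[Exp.~VII$_{\mathrm B}$, 5.5.1]{SGA}. So $C$ is AS-Gorenstein of dimension $d$. If $\operatorname{char}\Bbbk=0$, then $C$ is regular \cite[Chapter 11]{Wat}.
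\item[(F3)] A finite-dimensional algebra over a field of characteristic zero is semisimple if and only if the form $(x,y)\mapsto\tr(xy)$ is nondegenerate, where $\tr$ is the trace of the left regular representation.
\end{itemize}
The non-smooth case of (F2) can itself be recovered from our argument; see Remark \ref{rmk-gor}.

\section{The Casimir element of a module-finite Hopf algebra}\label{sec-main}

In this section we assume (Fin) and keep $t,\chi,\nu$ as in \eqref{eq-nu}. By the Artin-Tate lemma $C$ is affine, so $H$ is noetherian. Let $d$ be the Krull dimension of $C$, and put $n=\dim_{\Bbbk}\Hb$ and $D=\Hom_{C}(H,C)$.

\subsection{The Frobenius isomorphism}
Consider the algebra homomorphism
$$\delta\colon H\to H^{e},\qquad\delta(h)=h_{1}\otimes S(h_{2}).$$
Since $S(h_{1})h_{2}=\varepsilon(h)=S^{2}(h_{2})S(h_{1})$, we have
\begin{equation}\label{eq-basic}
h\otimes1=(1\otimes h_{2})\,\delta(h_{1})=\delta(h_{1})\,(1\otimes S^{2}(h_{2})).
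\end{equation}
As $C$ is central, $H\otimes_{C}H^{op}$ is a quotient algebra of $H^{e}$. For $c\in C$, the image of $\delta(c)$ in this quotient is $\varepsilon(c)$. Hence $\delta$ induces an algebra homomorphism $\tau\colon\Hb\to H\otimes_{C}H^{op}$. Moreover $\overline{c_{1}}\otimes c_{2}=1\otimes c$ for $c\in C$, so there are well-defined maps
$$\beta,\gamma\colon H\otimes_{C}H\to\Hb\otimes H,\qquad
\beta(x\otimes y)=\overline{x_{1}}\otimes x_{2}y,\quad\gamma(x\otimes y)=\overline{y_{1}}\otimes xy_{2}.$$

We begin with a direct proof of a known fact (compare \cite[\S III.4]{BG}).

\begin{lemma}\label{lem-proj}
The $C$-module $H$ is projective of constant rank $n$.
\end{lemma}
\begin{proof}
The map $\beta$ has the inverse $\overline{h}\otimes y\mapsto(1\otimes y)\tau(\overline{h})=h_{1}\otimes S(h_{2})y$. So $H\otimes_{C}H\cong H^{n}$ as $C$-modules. Let $\mathfrak{m}$ be a maximal ideal of $C$, and put $R=C_{\mathfrak{m}}\subseteq B=H_{\mathfrak{m}}$. The dimension $r$ of $B/\mathfrak{m}B$ over $C/\mathfrak{m}$ satisfies $r^{2}=nr$. By Nakayama's lemma $r\neq0$, so $r=n$ and there is an $R$-linear surjection $p\colon R^{n}\to B$. Now
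$$p\otimes_{R}B\colon B^{n}\to B\otimes_{R}B\cong B^{n}$$
is a surjective endomorphism of a noetherian $R$-module, hence injective. Under the inclusion $R^{n}\subseteq B^{n}$ its kernel contains $\ker p$. Thus $p$ is an isomorphism.
\end{proof}

Define the \textit{Casimir element} by
$$e=\tau(\overline{t})=t_{1}\otimes S(t_{2})\in H\otimes_{C}H^{op}.$$
For $a,b\in H$, the two equalities in \eqref{eq-basic} give
\begin{align*}
(a\otimes1)e&=(1\otimes a_{2})\,\tau(\overline{a_{1}}\,\overline{t})=(1\otimes a)e,\\
e(b\otimes1)&=\tau(\overline{t}\,\overline{b_{1}})\,(1\otimes S^{2}(b_{2}))=e(1\otimes\nu(b)).
\end{align*}
Together they say that
\begin{equation}\label{eq-casimir}
at_{1}b\otimes S(t_{2})=t_{1}\otimes\nu(b)S(t_{2})a\qquad\text{in }H\otimes_{C}H.
\end{equation}

\begin{proposition}\label{prop-key}
The maps $\nu$ and $S$ are bijective, and
$$\Theta\colon D^{\nu}\to H,\qquad\Theta(f)=t_{1}f(S(t_{2}))$$
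is an isomorphism of $H$-$H$-bimodules. In particular, $C\subseteq H$ is a Frobenius extension with Nakayama automorphism $\nu$.
\end{proposition}
\begin{proof}
Applying $\mathrm{id}\otimes_{C}f$ to \eqref{eq-casimir} gives
\begin{equation}\label{eq-theta}
a\Theta(f)b=\Theta(af\nu(b)).
\end{equation}
So $\Theta$ is a bimodule map, and its image $J$ is an ideal of $H$. By Lemma \ref{lem-proj} there are finitely many $f_{j}\in D$ and $z_{j}\in H$ with $y=\sum_{j}f_{j}(y)z_{j}$ for all $y\in H$. Then $e=\sum_{j}\Theta(f_{j})\otimes z_{j}$, so $\gamma(e)\in\Hb\otimes J$. On the other hand,
$$\gamma(e)=\overline{S(t_{3})}\otimes t_{1}S(t_{2})=S(\overline{t})\otimes1,$$
and $S(\overline{t})\neq0$ by (F1). Hence $1\in J$. Thus $\Theta$ is a surjection between projective $C$-modules of rank $n$, so it is bijective.

Let $\phi=\Theta^{-1}(1)$, and define a $C$-linear map $\mu\colon H\to H$ by $\mu(b)=\Theta(\phi b)$, using the untwisted action on $D$. By \eqref{eq-theta}, $\mu\nu=\mathrm{id}$. So $\mu$ is a surjective endomorphism of the noetherian $C$-module $H$. Therefore $\mu$ is bijective, and so are $\nu$ and $S^{2}=W_{l}(\chi)^{-1}\nu$. Finally, $D\cong H^{\nu^{-1}}\cong{}^{\nu}H$.
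\end{proof}

\subsection{Homological consequences}

\begin{proposition}\label{prop-int}
$H$ is AS-Gorenstein of dimension $d$, and there are bimodule isomorphisms $\lint{H}\cong\lint{\Hb}$ and $\rint{H}\cong\rint{\Hb}$.
\end{proposition}
\begin{proof}
For an $H$-module $M$, consider the adjunction isomorphism
$$\Hom_{H}(M,D)\to\Hom_{C}(M,C),\qquad F\mapsto\bigl(m\mapsto F(m)(1)\bigr).$$
It is right $H$-linear when $H$ acts on the target by $(gh)(m)=g(hm)$, because $(F(m)h)(1)=F(m)(h)=F(hm)(1)$. By Lemma \ref{lem-proj}, a projective resolution of $M$ over $H$ is also one over $C$. So Proposition \ref{prop-key} yields isomorphisms of right $H$-modules
\begin{equation}\label{eq-ext}
\Ext_{H}^{i}(M,H)\cong\Ext_{H}^{i}(M,D)^{\nu}\cong\Ext_{C}^{i}(M,C)^{\nu},
\end{equation}
where $h$ acts on the last term through the $C$-linear endomorphism $m\mapsto\nu(h)m$ of $M$. By (F2) these groups vanish for $i>d$. For $M=\Bbbk$ they vanish unless $i=d$. In that degree we get a one-dimensional space on which $h$ acts by $\varepsilon(\nu(h))=\chi(h)$, exactly as on $\lint{\Hb}=\Bbbk\overline{t}$. The left actions on both spaces are trivial. This proves the left-hand statements, and applying them to $H^{op,cop}$ gives the right-hand ones.
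\end{proof}

\begin{remark}\label{rmk-gor}
The isomorphism \eqref{eq-ext} does not depend on (F2), and it reduces (F2) in characteristic $p>0$ to the smooth case. Indeed, the $\Bbbk$-span $C'$ of the $p^{r}$-th powers in $C$ is a Hopf subalgebra over which $C$ is finite. For large $r$ it is geometrically reduced, hence smooth \cite[Chapter 11]{Wat}. Now apply \eqref{eq-ext} to $C'\subseteq C$.
\end{remark}

The passage from modules to bimodules uses \eqref{eq-basic} once more.

\begin{lemma}[cf.\ \cite{BZ}]\label{lem-env}
The map $\nu$ is a Nakayama automorphism of the algebra $H$. Moreover, the following are equivalent: (i) $\operatorname{p.dim}_{H}\Bbbk<\infty$; (ii) $H$ is homologically smooth; (iii) $\operatorname{gl.dim}H<\infty$.
\end{lemma}
\begin{proof}
Let $H$ act on both sides of $H^{e}$ through $\delta$. The maps $H\otimes H\to H^{e}$ given by
\begin{equation}\label{eq-free}
h\otimes b\mapsto(1\otimes b)\delta(h)\qquad\text{and}\qquad h\otimes b\mapsto\delta(h)(1\otimes b)
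\end{equation}
have the inverses $a\otimes b\mapsto a_{1}\otimes a_{2}b$ and $a\otimes b\mapsto a_{1}\otimes bS^{2}(a_{2})$, respectively. So $H^{e}$ is free over $H$ on each side. The first inverse also shows that multiplication induces an isomorphism of left $H^{e}$-modules $H^{e}\otimes_{H}\Bbbk\cong H$.

Let $P\to\Bbbk$ be a resolution by finitely generated projective $H$-modules. Then $H^{e}\otimes_{H}P$ resolves $H$ by finitely generated projective $H^{e}$-modules, and
$$\Hom_{H^{e}}(H^{e}\otimes_{H}P,H^{e})\cong\Hom_{H}(P,H)\otimes_{H}H^{e}.$$
By Proposition \ref{prop-int}, the only cohomology of this complex is $\lint{H}\otimes_{H}H^{e}$, in degree $d$. Fix $0\neq\omega\in\lint{H}$, so that $\omega h=\chi(h)\omega$. By the second bijection in \eqref{eq-free}, the map $b\mapsto\omega\otimes(1\otimes b)$ identifies $H$ with $\lint{H}\otimes_{H}H^{e}$. By \eqref{eq-basic},
$$\omega\otimes(1\otimes b)(x\otimes y)=\omega\otimes\delta(x_{1})\bigl(1\otimes ybS^{2}(x_{2})\bigr)=\omega\otimes\bigl(1\otimes yb\nu(x)\bigr).$$
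Hence $\Ext_{H^{e}}^{d}(H,H^{e})\cong H^{\nu}$.

If (i) holds, we may take $P$ of finite length, which gives (ii). If $Q\to H$ is a projective $H^{e}$-resolution of finite length, it splits as a complex of right $H$-modules. So $Q\otimes_{H}M$ is a projective resolution of any $H$-module $M$, which gives (iii). Clearly (iii) implies (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
The opening assertions and parts (a)--(c) follow at once from Propositions \ref{prop-key} and \ref{prop-int} and Lemma \ref{lem-env}.

(d) By Proposition \ref{prop-key}, the extension is symmetric if and only if $\nu$ is inner. By Lemma \ref{lem-env}, $H$ is Calabi-Yau if and only if $\nu$ is inner and $\operatorname{gl.dim}H<\infty$. If $\nu$ is inner, then $\chi=\varepsilon\nu=\varepsilon$, so $\Hb$ is unimodular and $S^{2}=\nu$ is inner. Conversely, if $\chi=\varepsilon$ and $S^{2}$ is inner, then $\nu=S^{2}$ is inner.

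(e) Let $\tr(h)\in C$ be the trace of left multiplication by $h$ on the projective $C$-module $H$. Then
$$T\colon H\to D,\qquad T(h)(x)=\tr(hx)$$
is a bimodule map. Let $U$ be the set of primes $\mathfrak{p}$ of $C$ for which the fiber $H\otimes_{C}\kappa(\mathfrak{p})$ is semisimple, where $\kappa(\mathfrak{p})$ is the residue field. Traces commute with base change, so by (F3) the set $U$ is the complement of the support of $\operatorname{coker}T$. In particular $U$ is open.

Let $\mathfrak{p}$ be a minimal prime of $C$. Since $C$ is reduced, $C_{\mathfrak{p}}=\kappa(\mathfrak{p})$. The fiber $H_{\mathfrak{p}}$ is artinian, and it is semiprime because it is a central localization of a semiprime noetherian ring. So $\mathfrak{p}\in U$. As $C$ is affine, the nonempty open set $U$ contains a maximal ideal $\mathfrak{m}$.

Let $V$ be a simple module over the nonzero finite-dimensional semisimple algebra $H/\mathfrak{m}H$. An element $c\in C$ acts on the tensor product module $\Hb\otimes V$ by $x\otimes v\mapsto x\otimes cv$. So this module is killed by $\mathfrak{m}$, and is therefore semisimple. The dual $V^{*}$ is simple because $S$ is bijective. Coevaluation $\Bbbk\to V\otimes V^{*}$ gives an embedding of $H$-modules
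$$\Hb\hookrightarrow(\Hb\otimes V)\otimes V^{*},$$
whose target is semisimple by the Chevalley property. Hence $\Hb$ is semisimple.

By (F1) we may now assume that $t_{1}S(t_{2})=\varepsilon(t)=1$. Then \eqref{eq-casimir} with $b=1$ shows that $e$ induces a separability idempotent for every fiber. So $U=\operatorname{Spec}C$. Thus $T$ is surjective, hence bijective by Lemma \ref{lem-proj}, and $C\subseteq H$ is symmetric. Finally, $\Bbbk$ is a direct summand of the $H$-module $\Hb=H\otimes_{C}\Bbbk$. The latter has finite projective dimension, since $C$ is regular and $H$ is flat over $C$. So $\operatorname{gl.dim}H<\infty$ by Lemma \ref{lem-env}, and $H$ is Calabi-Yau by (d). \qed

\section{Arbitrary central Hopf subalgebras}\label{sec-general}

If $H$ is assumed to be noetherian and AS-Gorenstein, Theorem \ref{thm-main} (a) remains true without module-finiteness. Stefan's spectral sequence can be avoided here as well. The change of rings below is the one used in \cite{HQWZ} to bound the injective dimension of $\Hb$. We only add that it respects right multiplication, so that it already identifies the integrals.

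As in \cite{HQWZ}, we quote two further results. A noetherian Hopf algebra is faithfully flat over each central Hopf subalgebra \cite[Theorem 3.3]{Sch93}, and a commutative noetherian Hopf algebra is affine \cite{Mol}. So central Hopf subalgebras of noetherian Hopf algebras are affine, and (F2) applies to them.

\begin{theorem}[{\cite[Theorem 2.13 (a), (b)]{HQWZ}}]
Suppose that $H$ is a noetherian AS-Gorenstein Hopf algebra of dimension $d$, and that $C$ is a central Hopf subalgebra of Krull dimension $s$. Then $\Hb=H/C^{+}H$ is AS-Gorenstein of dimension $d-s$, and there are $H$-$H$-bimodule isomorphisms $\lint{H}\cong\lint{\Hb}$ and $\rint{H}\cong\rint{\Hb}$.
\end{theorem}
\begin{proof}
By flatness, $\Ext_{C}^{i}(\Bbbk,H)\cong\Ext_{C}^{i}(\Bbbk,C)\otimes_{C}H$, compatibly with left and right multiplication on $H$. By (F2), this bimodule is $\Hb$ for $i=s$ and zero otherwise.

Let $I$ be an injective resolution of ${}_{H}H$ of length $d$. By flatness it is also an injective resolution over $C$. Hence the subcomplex
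$$X=\Hom_{C}(\Bbbk,I)=\Hom_{H}(\Hb,I)$$
of $I$ consists of injective $\Hb$-modules, and its only cohomology is $\Hb$, in degree $s$. So $X$ is the direct sum of a contractible complex and an injective resolution of $\Hb$ placed in degrees $s,\dots,d$. It follows that $\Hb$ has left injective dimension at most $d-s$. The equality $\Hom_{H}(\Bbbk,I)=\Hom_{\Hb}(\Bbbk,X)$ gives
$$\Ext_{H}^{i+s}(\Bbbk,H)\cong\Ext_{\Hb}^{i}(\Bbbk,\Hb)\qquad\text{for all }i.$$
A chain endomorphism of $I$ lifting right multiplication by $h$ restricts to one of $X$, which induces right multiplication by $\overline{h}$ on cohomology. So these isomorphisms are right $H$-linear, and the left actions are trivial. The same argument for $H^{op,cop}$ completes the proof.
\end{proof}

\end{document}
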